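\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{chngcntr}
\usepackage{hyperref}

\renewcommand{\thepart}{\Roman{part}}
\counterwithin{section}{part}
\newtheorem{thm}{Theorem}[part]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\def\Nat{\mathbb N}
\def\C{\mathcal C}
\def\ep{\varepsilon}
\def\supp{\operatorname{supp}}
\def\dist{\operatorname{dist}}
\def\Id{\operatorname{Id}}
\newcommand{\dBM}{d_{BM}}
\newcommand{\setsep}{;\,}

\title[The optimal constant in Milutin's theorem]{The Optimal Constant in Milutin's Theorem for Zero-Dimensional Compacta}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46B03, 46E15 (primary), 46B25, 54C20 (secondary)}
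\keywords{Banach--Mazur distance, $\C(K)$ space, Milutin's theorem, Pe\l czy\'nski compactum, positive isomorphism}

\begin{document}

\begin{abstract}
For every uncountable zero-dimensional metrizable compact space $K$, we prove that the Banach--Mazur distance between $\C(K)$ and $\C(2^\Nat)$ is at most $8$, and that it equals $8$ if the isolated points are dense in $K$. In particular, this determines the distance for the Pe\l czy\'nski compactum, which Korpalski and Plebanek had placed between $3+2\sqrt2$ and $(3+\sqrt2)^2$.

Moreover, for an arbitrary uncountable metrizable compact space $K$ we construct a positive isomorphism of $\C(2^\Nat)$ onto $\C(K)$ with distortion at most $7+4\sqrt3$, and we show that the distance between $\C([0,1])$ and $\C(2^\Nat)$ lies between $8$ and $7+4\sqrt3$.
\end{abstract}

\maketitle

\section*{Introduction}

By Milutin's theorem \cite{Mi}, the Banach space $\C(K)$ is isomorphic to $\C(2^\Nat)$ whenever $K$ is an uncountable metrizable compact space. The topology of $K$ is thus invisible to the isomorphic theory, while by the Banach--Stone theorem it is fully recorded in the isometric one. The Banach--Mazur distance $\dBM$ measures how much distortion is needed to pass from one point of view to the other. The purpose of this paper is to find the best constant in Milutin's theorem for zero-dimensional $K$, and to estimate it for general $K$.

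Let us first recall what is known. Amir \cite{Am} and Cambern \cite{Ca} proved that $\dBM(\C(K),\C(L))\geq 2$ unless $K$ and $L$ are homeomorphic, and Cohen \cite{Co} showed that $2$ cannot be improved. For countable compacta, the problem of computing the distances goes back to Bessaga and Pe\l czy\'nski \cite{BP}. A number of exact values are now available, starting with the work of Gordon \cite{Go}; see \cite{CHRS} and the references therein.

Much less is known in the setting of Milutin's theorem. The closest earlier work is due to Korpalski and Plebanek \cite{KP}. They proved that $\dBM(\C(K),\C(L))\geq 3+2\sqrt2$ if $K$ is a compactification of the discrete space $\Nat$ and $L$ is zero-dimensional without isolated points. For the \emph{Pe\l czy\'nski compactum} $P$, that is, the metrizable compactification of $\Nat$ whose remainder is the Cantor set, they obtained
\[
5.82<3+2\sqrt2\leq \dBM(\C(P),\C(2^\Nat))\leq(3+\sqrt2)^2<19.49.
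\]
They also report that the constant in their upper estimate was slightly lowered by Kania and Lewicki. Our first main result closes this gap.

\begin{thmx}\label{thm:A}
Let $K$ be an uncountable zero-dimensional metrizable compact space.
\begin{itemize}
\item We have $\dBM(\C(K),\C(2^\Nat))\leq 8$.
\item If the isolated points are dense in $K$, then $\dBM(\C(K),\C(2^\Nat))=8$ and the distance is attained. In particular, $\dBM(\C(P),\C(2^\Nat))=8$.
\end{itemize}
\end{thmx}

Hence $8$ is the optimal constant in Milutin's theorem for zero-dimensional compacta. It is also the optimal constant in the lower estimate of Korpalski and Plebanek, see Theorem~\ref{thm:lower}.

For the interval, Pe\l czy\'nski \cite[p.~73]{Pe} mentioned the estimate
\begin{equation}\label{eq:pel}
\dBM(\C([0,1]),\C(2^\Nat))\leq 12.
\end{equation}
In \cite{KP} it is treated as a conjecture, since the authors could neither verify it nor locate a proof. We are not aware of a published lower bound for this distance better than $2$. In another direction, Laguna-Ricart, Mart\'inez-Cervantes, Rondo\v s and Salguero-Alarc\'on \cite{LMRS} recently answered a question from \cite{CHRS} by showing that the isomorphism in Milutin's theorem may be chosen positive. Our second main result contributes to both topics.

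\begin{thmx}\label{thm:B}
Let $K$ be an uncountable metrizable compact space.
\begin{itemize}
\item There is a positive isomorphism $T$ of $\C(2^\Nat)$ onto $\C(K)$ with $T1=1$ and $\|T\|\,\|T^{-1}\|\leq 7+4\sqrt3$.
\item If $K$ is locally connected, in particular if $K=[0,1]$, then
\[
8\leq \dBM(\C(K),\C(2^\Nat))\leq 7+4\sqrt3<13.93.
\]
\end{itemize}
\end{thmx}

We stress that Theorem~\ref{thm:B} does not decide \eqref{eq:pel}, as $12$ lies between the two bounds.

The paper has two independent parts. Part~\ref{part1} contains one lower estimate, which covers both compacta with dense isolated points and locally connected compacta. In Part~\ref{part2} we construct the isomorphisms and deduce Theorems~\ref{thm:A} and~\ref{thm:B}.

\subsection*{Notation:} Banach spaces are real, and compact spaces are nonempty and Hausdorff. The \emph{distortion} of an isomorphism $T$ is $\|T\|\,\|T^{-1}\|$, and $\dBM(X,Y)$ is the infimum of the distortions of isomorphisms of $X$ onto $Y$. We identify $\C(L)^*$ with the space of regular signed Borel measures on $L$, and $|\nu|$ denotes the variation of $\nu$. The symbol $\supp f$ stands for the closed support of $f$, and $\chi_A$ for the characteristic function of $A$. A \emph{Cantor set} is a space homeomorphic to $2^\Nat$.

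\part{The lower bound}\label{part1}

In this part we prove the following.

\begin{thm}\label{thm:lower}
Let $K$ be a compact space in which every nonempty open set contains a nonempty connected open set. Let $L$ be a zero-dimensional compact space without isolated points. Then every isomorphism of $\C(L)$ onto $\C(K)$ has distortion at least $8$.
\end{thm}

The assumption on $K$ holds if $K$ is locally connected, and also if its isolated points are dense.

We start from the strategy of \cite[Section 3]{KP}. There one takes a nearly largest function whose image is supported on finitely many isolated points, and perturbs it on a small clopen set. This detects a new isolated point, at which the image can be changed by $1$. Our main new step is to keep all such perturbations as a part of the extremal problem. The image can then be changed by $2$, from $1$ to $-1$. In Section~\ref{sec:generic} we find a substitute for the isolated points, and in Section~\ref{sec:admissible} we study the extremal problem.

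Throughout this part, $K$ and $L$ are as in Theorem~\ref{thm:lower}, and $T:\C(L)\to\C(K)$ is a surjective isomorphism with $\|T\|=1$. We put $\lambda:=\|T^{-1}\|\geq1$ and $\nu_x:=T^*\delta_x$ for $x\in K$. We also fix $\ep>0$ with $4\lambda^3\ep\leq1$.

\section{Two dense open sets}\label{sec:generic}

The first lemma is the only place where the assumption on $K$ is needed.

\begin{lemma}\label{lem:O}
There is a dense open set $O\subseteq K$ with the following property. For every compact $F\subseteq O$, every nonempty open $V\subseteq L$ contains a nonempty clopen set $A$ such that $|\nu_x|(A)\leq\ep$ for all $x\in F$.
\end{lemma}

\begin{proof}
Call an open set $J\subseteq K$ \emph{good} if every nonempty open subset of $L$ contains a nonempty clopen set $A$ with $|\nu_x|(A)\leq\ep$ for all $x\in J$. Let $O$ be the union of all good sets. A compact set $F\subseteq O$ is covered by finitely many good sets. Applying the definition to them one after another, we get a decreasing finite sequence of clopen subsets of $V$, whose last term is as required. It remains to find a nonempty good subset of a given nonempty open set $G\subseteq K$.

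Put $\delta:=\ep/8$. Let $n\geq0$ be the largest integer for which there are $x\in G$ and pairwise disjoint clopen sets $B_1,\dots,B_n\subseteq L$ with
\begin{equation}\label{eq:Bi}
|\nu_x(B_i)|>\delta,\qquad i=1,\dots,n.
\end{equation}
It exists because $\|\nu_x\|\leq1$. Fix such sets and put $B_0:=L\setminus\bigcup_{i=1}^nB_i$. For clopen $B$, the function $x\mapsto\nu_x(B)=T\chi_B(x)$ is continuous. So there is a nonempty connected open set $J\subseteq G$ on which \eqref{eq:Bi} holds and on which each function $x\mapsto\nu_x(B_i)$ oscillates by at most $\delta$. We show that $J$ is good.

Fix $x_0\in J$ and a nonempty open set $V\subseteq L$. Choose $i\in\{0,\dots,n\}$ with $V\cap B_i\neq\emptyset$. The set $V\cap B_i$ contains infinitely many pairwise disjoint nonempty clopen sets, so one of them, say $A$, satisfies $|\nu_{x_0}|(A)\leq\delta$. We claim that
\begin{equation}\label{eq:small}
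|\nu_x(A')|\leq4\delta\qquad\text{for every $x\in J$ and every clopen $A'\subseteq A$.}
\end{equation}
If $i=0$, this follows from the maximality of $n$. If $i\geq1$, the maximality of $n$ shows that $J$ is the union of the relatively closed sets
\[
J_1:=\{x\in J\setsep|\nu_x(A')|\leq\delta\},\qquad J_2:=\{x\in J\setsep|\nu_x(B_i\setminus A')|\leq\delta\}.
\]
We have $x_0\in J_1$, and there is nothing to prove if $J_2=\emptyset$. Otherwise, by connectedness, there is $x_1\in J_1\cap J_2$. Then $|\nu_{x_1}(B_i)|\leq2\delta$, and so $|\nu_x(B_i)|\leq3\delta$ for all $x\in J$. Hence $|\nu_x(A')|\leq4\delta$ for $x\in J_2$, which proves \eqref{eq:small}.

Since $L$ is zero-dimensional, \eqref{eq:small} gives $|\nu_x|(A)\leq8\delta=\ep$ for all $x\in J$.
\end{proof}

From now on, $O$ is as in Lemma~\ref{lem:O}. The second lemma provides a similar set in $L$.

\begin{lemma}\label{lem:Omega}
There is a dense open set $\Omega\subseteq L$ with the following property. For every compact $H\subseteq\Omega$ there is a compact $F\subseteq O$ such that $|T^{-1}e|\leq\ep$ on $H$ whenever $e\in B_{\C(K)}$ and $\supp e\subseteq O\setminus F$.
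\end{lemma}

\begin{proof}
Let $\Omega$ be the union of all open sets $V\subseteq L$ for which there is a compact $F\subseteq O$ satisfying the conclusion with $V$ in place of $H$. The conclusion is preserved when $F$ is enlarged, so by compactness it holds for every compact $H\subseteq\Omega$.

To see that $\Omega$ is dense, let $V_0\subseteq L$ be nonempty and open, and put
\[
\sigma:=\sup\{T^{-1}f(y)\setsep y\in V_0,\ f\in B_{\C(K)},\ \supp f\subseteq O\}.
\]
Choose $f$ as in this supremum such that $V:=\{y\in V_0\setsep T^{-1}f(y)>\sigma-\ep\}$ is nonempty, and let $F:=\supp f$. If $e\in B_{\C(K)}$ and $\supp e\subseteq O\setminus F$, then both functions $f\pm e$ belong to $B_{\C(K)}$ and are supported in $O$. Thus $T^{-1}f+|T^{-1}e|\leq\sigma$ on $V$, and so $|T^{-1}e|\leq\ep$ on $V$. Therefore $V\subseteq\Omega$.
\end{proof}

\section{The extremal problem}\label{sec:admissible}

Let $\Omega$ be as in Lemma~\ref{lem:Omega}. In the next definition, the function $\theta$ records the perturbations made so far.

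\begin{definition}
Let $\kappa\geq0$. A pair $(g,\theta)\in\C(L)\times\C(L)$ is \emph{$\kappa$-admissible} if
\begin{enumerate}[label=(A\arabic*)]
\item $\supp Tg\subseteq O$,
\item $0\leq\theta\leq1$ and $\supp\theta\subseteq\Omega$,
\item $\|T((1+\kappa\theta)g)\|\leq1$.
\end{enumerate}
We denote by $t(\kappa)$ the supremum of $\|g\|$ over all $\kappa$-admissible pairs $(g,\theta)$.
\end{definition}

We first choose the parameter $\kappa$ so that a further perturbation of full size is just impossible.

\begin{lemma}\label{lem:kappa}
We have $1\leq t(\kappa)\leq\lambda$ for all $\kappa\geq0$. Moreover, there is $\kappa\in(0,\lambda]$ such that
\begin{equation}\label{eq:kappa}
(1+\kappa)\,t(\kappa)=\lambda+4\lambda^3\ep.
\end{equation}
\end{lemma}

\begin{proof}
By (A3), $\|g\|\leq\|(1+\kappa\theta)g\|\leq\lambda$ for every $\kappa$-admissible pair. If $f\in\C(K)$ has norm one and is supported in $O$, then $(T^{-1}f,0)$ is $\kappa$-admissible and $\|T^{-1}f\|\geq1$. This proves the first statement.

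Let $0\leq\kappa<\kappa'$. If $(g,\theta)$ is $\kappa$-admissible, then $(g,\kappa\theta/\kappa')$ is $\kappa'$-admissible. If $(g,\theta)$ is $\kappa'$-admissible, then $\|T((1+\kappa\theta)g)\|\leq1+(\kappa'-\kappa)\lambda$. Hence
\[
t(\kappa)\leq t(\kappa')\leq\big(1+(\kappa'-\kappa)\lambda\big)\,t(\kappa),
\]
and so $t$ is continuous. The left-hand side of \eqref{eq:kappa} is at most $\lambda$ for $\kappa=0$, and at least $\lambda+1$ for $\kappa=\lambda$. As $0<4\lambda^3\ep\leq1$, the intermediate value theorem applies.
\end{proof}

The following is the key estimate.

\begin{prop}\label{prop:key}
Let $\kappa\in(0,\lambda]$ satisfy \eqref{eq:kappa}. Then
\[
(1+3\lambda^2\ep)\,t(\kappa)\geq(1-2\ep)\Big(2+\frac2\kappa\Big).
\]
\end{prop}

\begin{proof}
Write $t:=t(\kappa)$ and take a $\kappa$-admissible pair $(g,\theta)$ with $\|g\|>t-\ep$. Since $\Omega$ is dense and open, there is a nonempty clopen set $V\subseteq\Omega$ on which $|g|>t-\ep$. Apply Lemma~\ref{lem:Omega} to $H:=V\cup\supp\theta$, and enlarge the resulting compact set $F\subseteq O$ so that it contains $\supp Tg$. By Lemma~\ref{lem:O}, there is a nonempty clopen set $A\subseteq V$ with $|\nu_x|(A)\leq\ep$ for all $x\in F$.

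\smallskip
\noindent\emph{Step 1: perturbing $\theta$.} For $s\in[0,1]$ put
\[
\theta_s:=\theta+s(1-\theta)\chi_A,\qquad G_s:=(1+\kappa\theta_s)g.
\]
Then $0\leq\theta_s\leq1$ and $\supp\theta_s\subseteq H$. The function $G_s-G_0$ vanishes outside $A$ and has norm at most $\kappa\lambda\leq\lambda^2$. As $\|TG_0\|\leq1$, we get
\begin{equation}\label{eq:onF}
|TG_s(x)|\leq1+\lambda^2\ep,\qquad x\in F,\ s\in[0,1].
\end{equation}
On the other hand, $\theta_1=1$ on $A$. Using \eqref{eq:kappa} and $1+\kappa\leq2\lambda^3$, we obtain
\[
\|G_1\|\geq(1+\kappa)(t-\ep)\geq\lambda+2\lambda^3\ep,
\]
so $\|TG_1\|\geq1+2\lambda^2\ep$. By \eqref{eq:onF}, this norm is attained outside $F$. Thus the continuous function
\[
s\mapsto\sup\{|TG_s(x)|\setsep x\in K\setminus F\}
\]
is at most $1$ at $s=0$ and greater than $1$ at $s=1$. Fix $s$ at which it equals $1$.

The set $O\setminus F$ is dense in $K\setminus F$. So, replacing $g$ by $-g$ if necessary, we may assume that the open set
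\[
N:=\{x\in O\setminus F\setsep TG_s(x)>1-\ep\}
\]
is nonempty.

\smallskip
\noindent\emph{Step 2: perturbing $g$.} Choose $x_0\in N$ and $e\in\C(K)$ with $0\leq e\leq1$, $e(x_0)=1$ and $\supp e\subseteq N$. Put
\[
\varphi:=T^{-1}e,\qquad g':=g-2\varphi.
\]
Then $Tg'=Tg-2e$ is supported in $O$. By the choice of $F$ we have $|\varphi|\leq\ep$ on $H$, and so $\|\theta_s\varphi\|\leq\ep$. Further,
\[
T\big((1+\kappa\theta_s)g'\big)=(TG_s-2e)-2\kappa\,T(\theta_s\varphi).
\]
On $N$, the function $TG_s-2e$ takes values in $[-1-\ep,1]$. Outside $N$ it equals $TG_s$, which is bounded by $1+\lambda^2\ep$. Hence the displayed function has norm at most $c:=1+3\lambda^2\ep$. Therefore $(g'/c,\theta_s)$ is $\kappa$-admissible, and
\begin{equation}\label{eq:gprime}
\|g'\|\leq ct.
\end{equation}

\smallskip
\noindent\emph{Step 3: evaluation at $x_0$.} Since $x_0\notin F$, we have $Tg(x_0)=0$. Consequently, $Tg'(x_0)=-2$ and $\kappa\,T(\theta_sg)(x_0)=TG_s(x_0)>1-\ep$. It follows that
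\[
T(\theta_sg')(x_0)\geq\frac{1-\ep}{\kappa}-2\ep.
\]
Using \eqref{eq:gprime}, $|2\theta_s-1|\leq1$ and $\|T\|=1$, we conclude that
\[
ct\geq T\big((2\theta_s-1)g'\big)(x_0)\geq\frac{2(1-\ep)}{\kappa}-4\ep+2\geq(1-2\ep)\Big(2+\frac2\kappa\Big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take $\kappa$ from Lemma~\ref{lem:kappa} and multiply the inequality of Proposition~\ref{prop:key} by $1+\kappa$. We obtain
\[
(1+3\lambda^2\ep)(\lambda+4\lambda^3\ep)\geq(1-2\ep)\,\frac{2(1+\kappa)^2}{\kappa}\geq8(1-2\ep).
\]
This holds for all sufficiently small $\ep>0$, so $\lambda\geq8$.
\end{proof}

\part{The upper bounds}\label{part2}

In Section~\ref{sec:zero} we construct the isomorphism needed for Theorem~\ref{thm:A}, and in Sections~\ref{sec:milutin} and~\ref{sec:positive} the one needed for Theorem~\ref{thm:B}. The main results are deduced in Section~\ref{sec:final}.

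Recall that every uncountable metrizable compact space contains a Cantor set. By Brouwer's theorem, every zero-dimensional metrizable compact space without isolated points is a Cantor set; see \cite[Sections 6 and 7]{Ke}. We shall also use two classical results on positive operators.

\begin{thm}[Borsuk, Dugundji; see \cite{Du,Pe}]\label{thm:BD}
Let $C$ be a nonempty closed subset of a metrizable compact space $K$. Then there is a positive linear operator $E:\C(C)\to\C(K)$ such that $E1=1$ and $(Eg)|_C=g$ for all $g\in\C(C)$. In particular, $\|E\|=1$.
\end{thm}

\begin{thm}[Milutin's lemma; see \cite{Pe,Di}]\label{thm:Milutin}
Let $Q$ be a metrizable compact space. Then there are a continuous surjection $M:2^\Nat\to Q$ and a weak$^*$ continuous map $j\mapsto m_j$ from $Q$ to the probability measures on $2^\Nat$ such that $m_j(M^{-1}(j))=1$ for all $j\in Q$.
\end{thm}

\section{Zero-dimensional compacta}\label{sec:zero}

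The construction stores a function in the differences of values at pairs of points, and then glues each pair together. It is in the spirit of Gordon's isomorphism between $c\oplus_\infty c$ and $c$ from \cite{Go}.

\begin{prop}\label{prop:eight}
Let $K$ be an uncountable zero-dimensional metrizable compact space. Then there is an isomorphism $T$ of $\C(2^\Nat)$ onto $\C(K)$ with $\|T\|\leq4$ and $\|T^{-1}\|\leq2$.
\end{prop}

\begin{proof}
Put $X:=K\times2^\Nat$. Given a closed set $Z\subseteq X$, let $X_Z$ be obtained by gluing two copies of $X$ along $Z$. This metrizable compact space is the union of two closed Cantor sets. Hence it is zero-dimensional and has no isolated points, so it is a Cantor set. We identify
\[
\C(X_Z)=\{(g_1,g_2)\in\C(X)\oplus_\infty\C(X)\setsep g_1=g_2\text{ on }Z\}.
\]
Fix a Cantor set $C\subseteq K$, an operator $E$ as in Theorem~\ref{thm:BD}, and a point $w\in2^\Nat$. Put
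\[
Z_0:=C\times2^\Nat,\qquad Z_1:=Z_0\cup(K\times\{w\}),\qquad I:=\{f\in\C(K)\setsep f|_C=0\}.
\]
Let $p:X\to K$ be the projection. Define $\Gamma:\C(X_{Z_0})\to I$ and $S:I\to\C(X_{Z_0})$ by
\[
\Gamma(g_1,g_2)(x):=\tfrac12\big(g_1(x,w)-g_2(x,w)\big),\qquad Sf:=(f\circ p,-f\circ p).
\]
Both operators have norm at most one, and $\Gamma S=\Id$. Moreover, $\ker\Gamma=\C(X_{Z_1})$, so there is a surjective linear isometry $W:\ker\Gamma\to\C(C)$. For $g\in\C(X_{Z_0})$ and $f\in\C(K)$ put
\[
Tg:=EW(g-S\Gamma g)+2\Gamma g,\qquad Rf:=W^{-1}(f|_C)+\tfrac12S\big(f-E(f|_C)\big).
\]
Then $\|T\|\leq4$ and $\|R\|\leq2$. We have $(Tg)|_C=W(g-S\Gamma g)$ and $Tg-E((Tg)|_C)=2\Gamma g$, so $RTg=g$. Similarly, $2\Gamma Rf=f-E(f|_C)$ and $Rf-S\Gamma Rf=W^{-1}(f|_C)$, so $TRf=f$.
\end{proof}

\section{A self-similar Milutin map}\label{sec:milutin}

For general $K$, the gluing above does not produce a Cantor set, and we use averaging over fibres instead. We look for a decomposition of a Cantor set $C\subseteq K$ into fibres such that collapsing them yields the same space from $C$ as from $K$. This self-similarity replaces the infinite direct sum in Pe\l czy\'nski's decomposition method.

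\begin{prop}\label{prop:self}
Let $K$ be an uncountable metrizable compact space. Then there are a Cantor set $C\subseteq K$, a metrizable compact space $J$, continuous surjections $\pi:C\to J$ and $q:K\to J$, and a positive linear operator $u:\C(C)\to\C(J)$ such that
\begin{enumerate}[label=(\alph*)]
\item\label{it:a} $u(\varphi\circ\pi)=\varphi$ for all $\varphi\in\C(J)$;
\item\label{it:b} distinct points $x,x'\in K$ satisfy $q(x)=q(x')$ if and only if $x,x'\in C$ and $\pi(x)=\pi(x')$.
\end{enumerate}
\end{prop}

\begin{proof}
Equip $H:=[0,1]^\Nat$ and $Q:=H^\Nat$ with the metrics
\[
d_0(h,h'):=\sum_{k\geq1}2^{-k}|h_k-h'_k|,\qquad d(j,j'):=\sum_{n\geq1}2^{-n}d_0(j_n,j'_n),
\]
both bounded by $1$. For $h\in H$ and $j\in Q$, we write $(h,j)$ for the point $(h,j_1,j_2,\dots)$ of $Q$. We may assume that $K\subseteq H$ and that all points of $K$ have first coordinate $1$.

Choose a Cantor set $D\subseteq K$ and identify it with $2^\Nat\times2^\Nat$. Take the map from Theorem~\ref{thm:Milutin} for $Q$ and compose it with the projection of $D$ onto the first factor. Replace each of the measures by its product with a fixed Dirac measure on the second factor. We obtain a surjection $M:D\to Q$ and measures $m_j$ on $D$ as in Theorem~\ref{thm:Milutin}. In addition, $M^{-1}(J)$ is a Cantor set for every nonempty closed $J\subseteq Q$. By the Tietze theorem, applied to each coordinate, $M$ extends to a continuous map $\widetilde M:K\to Q$.

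For a nonempty closed set $J\subseteq Q$, define $\rho_J:K\to[0,1]$ and $q_J:K\to Q$ by
\[
\rho_J(x):=\tfrac12\big(\dist(x,D)+\dist(\widetilde M(x),J)\big),\qquad q_J(x):=\big(\rho_J(x)\,x,\ \widetilde M(x)\big).
\]
If $d_H$ denotes the Hausdorff metric, then for all $x\in K$ we have
\[
d\big(q_J(x),q_{J'}(x)\big)\leq\tfrac12|\rho_J(x)-\rho_{J'}(x)|\leq\tfrac14d_H(J,J').
\]
Thus $J\mapsto q_J(K)$ is a contraction of the complete metric space of nonempty closed subsets of $Q$. Let $J$ be its fixed point, and put
\[
q:=q_J,\qquad C:=\{x\in K\setsep\rho_J(x)=0\}=M^{-1}(J),\qquad\pi:=M|_C.
\]
Then $C$ is a Cantor set, and both $\pi$ and $q$ map onto $J$.

For $j\in J$, the measure $m_j$ is carried by $\pi^{-1}(j)\subseteq C$, so we may put $ug(j):=\int g\,dm_j$ for $g\in\C(C)$. The function $ug$ is continuous because $g$ extends continuously to $D$, and \ref{it:a} holds.

Finally, the point $\rho_J(x)\,x\in H$ has first coordinate $\rho_J(x)$. So $q(x)$ determines whether $x\in C$, and it determines $x$ if $x\notin C$. For $x\in C$ we have $q(x)=(0,\pi(x))$. This proves \ref{it:b}.
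\end{proof}

\section{The positive isomorphism}\label{sec:positive}

With Proposition~\ref{prop:self} at hand, the isomorphism is given by a single formula.

\begin{prop}\label{prop:positive}
Let $K$ be an uncountable metrizable compact space and $a\in(0,\frac12)$. Then there is a positive isomorphism $T$ of $\C(2^\Nat)$ onto $\C(K)$ such that $T1=1$ and
\[
\|T^{-1}\|\leq\frac2a+\frac3{1-2a}.
\]
\end{prop}

\begin{proof}
Let $C$, $J$, $\pi$, $q$ and $u$ be as in Proposition~\ref{prop:self}, and let $E$ be as in Theorem~\ref{thm:BD}. By \ref{it:a} we have $u1=1$, so $\|u\|=1$. Define $T:\C(C)\to\C(K)$ by
\[
Tg:=a\,Eg+(1-a)\,(ug)\circ q.
\]
This operator is positive and $T1=1$. We show that it is diagonal with respect to suitable decompositions of the two spaces.

By \ref{it:a}, every $g\in\C(C)$ can be written uniquely as
\begin{equation}\label{eq:decC}
g=k+\varphi\circ\pi,\qquad k\in\ker u,\ \varphi\in\C(J),
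\end{equation}
namely with $\varphi=ug$. Here $\|k\|\leq2\|g\|$.

Both $\pi$ and $q$ are quotient maps. So, by \ref{it:b}, a function $f\in\C(K)$ is of the form $\psi\circ q$ with $\psi\in\C(J)$ if and only if $f|_C$ is of the form $\varphi\circ\pi$ with $\varphi\in\C(J)$. This has two consequences. First, every $f\in\C(K)$ can be written uniquely as
\begin{equation}\label{eq:decK}
f=Ek+\psi\circ q,\qquad k\in\ker u,\ \psi\in\C(J),
\end{equation}
where $k$ is the first summand in the decomposition \eqref{eq:decC} of $f|_C$. In particular, $\|k\|\leq2\|f\|$ and $\|\psi\|=\|f-Ek\|\leq3\|f\|$. Second, the formula
\[
(V\varphi)\circ q=E(\varphi\circ\pi)
\]
defines a linear operator $V:\C(J)\to\C(J)$ with $\|V\|\leq1$.

Put $B:=(1-a)\Id+aV$. Since $a<1-a$, the Neumann series shows that $B$ is invertible and $\|B^{-1}\|\leq(1-2a)^{-1}$. For $k\in\ker u$ and $\varphi\in\C(J)$ we have
\[
T(k+\varphi\circ\pi)=E(ak)+(B\varphi)\circ q.
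\]
Hence $T$ is bijective, and for $f$ as in \eqref{eq:decK} we get
\[
\|T^{-1}f\|=\big\|a^{-1}k+(B^{-1}\psi)\circ\pi\big\|\leq\Big(\frac2a+\frac3{1-2a}\Big)\|f\|.\qedhere
\]
\end{proof}

\section{Proofs of Theorems~\ref{thm:A} and~\ref{thm:B} and open problems}\label{sec:final}

It remains to combine the results of the two parts.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The first statement follows from Proposition~\ref{prop:eight}. If the isolated points are dense in $K$, then Theorem~\ref{thm:lower} applies with $L=2^\Nat$. So the distance equals $8$, and it is attained by the isomorphism from Proposition~\ref{prop:eight}. The space $P$ is uncountable, metrizable and zero-dimensional, and its isolated points are dense.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Apply Proposition~\ref{prop:positive} with $a=2-\sqrt3$. The resulting operator is positive and $T1=1$, so $\|T\|=1$, while
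\[
\|T^{-1}\|\leq\frac{2}{2-\sqrt3}+\frac{3}{2\sqrt3-3}=(4+2\sqrt3)+(3+2\sqrt3)=7+4\sqrt3.
\]
The lower bound for locally connected $K$ follows from Theorem~\ref{thm:lower}.
\end{proof}

The proof of Theorem~\ref{thm:lower} treats intervals in the same way as isolated points, and for isolated points its conclusion is sharp. A better lower bound for $[0,1]$ will therefore need an additional idea. We have not been able to answer the following.

\begin{ques}
Is it true that $\dBM(\C([0,1]),\C(2^\Nat))=7+4\sqrt3$?
\end{ques}

An affirmative answer would disprove \eqref{eq:pel}. By Theorem~\ref{thm:B}, it would also identify the optimal constant in Milutin's theorem for all metrizable compacta.

\end{document}
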